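# Nuclear modification of hadron spectra from fully coherent radiation: the complete leading power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the effect of fully coherent induced radiation on single inclusive hadron production in pA collisions at order $\alpha_s Q_s/p_\perp$. The calculation covers all $2\to2$ subprocesses, at finite $N_c$ and to all orders in opacity, and assumes neither a pointlike dijet nor a quenching weight. Soft gluons displace the tagged parton in rapidity, at fixed transverse momentum and with conserved parton number. Soft quarks convert quarks into gluons and back, an effect of the same order. Both terms are confirmed by expanding the one-loop quark cross section of the saturation formalism. Forward suppression survives, but the mid-rapidity suppression found with the standard quenching weight is not reproduced.

---

Hadron spectra in proton-nucleus (pA) collisions are widely used to constrain nuclear parton distributions (nPDFs) and gluon saturation. They are also modified by fully coherent energy loss (FCEL), the radiation induced by nuclear rescattering when a fast color charge is deflected by a small angle in the target rest frame [1–3]. Arleo and Peigné [4], and the same authors with Cougoulic [5], estimated this effect for light hadrons by treating the final parton pair as a pointlike charge and shifting its rapidity with a quenching weight. They found a suppression comparable to shadowing, even at mid-rapidity. The soft gluon spectrum has also been derived in the saturation formalism [6,7]. Jackson, Peigné and Watanabe [8] have since obtained it beyond the leading logarithm for all $2\to2$ processes. To our knowledge, the step from this spectrum to the nuclear modification factor $R_{\rm pA}$ has so far relied on a prescription.

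Our goal is to calculate $R_{\rm pA}$ directly. Let $K$ be the transverse momentum of the tagged parton, $Q_s$ the nuclear broadening, and $\lambda=Q_s/K\ll1$. The mean fractional loss is of order $\alpha_s\lambda$. It comes from gluons with energy fraction $x\sim\lambda$ and $k_\perp\sim Q_s$, for which the logarithm in the spectrum is not large. Corrections of relative order $x$ or $k_\perp/K$ to the real and virtual soft emission rates can therefore be as large as the effect itself. The soft spectrum alone, however accurate, does not fix $R_{\rm pA}$. A similar situation is known for linear power corrections in the vacuum [9]. We determine here the full term of order $\alpha_s\lambda$.

It is useful to see first what the existing approach gives at this order. In Ref. [4],

$$
R^h_{\rm pA}=\sum_{\rm R}\rho_{\rm R}\int d\delta\;\hat{\cal P}_{\rm R}(x)\,\frac{\sigma^h(y+\delta)}{\sigma^h(y)},\qquad \delta=\ln(1+x),
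\tag{1}
$$

where $\sigma^h$ is the pp cross section at fixed $p_\perp=zK$, and $\rho_{\rm R}$ is the probability of the pair color state R. The weight $\hat{\cal P}_{\rm R}$ is normalized in $x$ and built from

$$
x\frac{dI_{\rm R}}{dx}=C_{\rm R}\frac{\alpha_s}{\pi}\ln\frac{x^2M^2+\ell_{\rm A}^2}{x^2M^2+\ell_{\rm p}^2},\qquad M^2=\frac{K^2}{\xi\bar\xi}.
$$

Here $\xi$ and $\bar\xi\equiv1-\xi$ are the momentum fractions in the pair, and $\ell_{\rm A},\ell_{\rm p}$ are the broadening scales of the two targets. With $\nu=-\partial_y\ln\sigma^h$, the leading term of (1) is

$$
R^h_{\rm pA}-1\simeq-(1+\nu)\,z\sqrt{\xi\bar\xi}\,\langle C_{\rm R}\rangle\,\frac{\alpha_s(\ell_{\rm A}-\ell_{\rm p})}{p_\perp}.
\tag{2}
$$

The 1 in $1+\nu$ comes from the Jacobian $d\delta=dx/(1+x)$, which the soft approximation does not control. At mid-rapidity, where $\nu=0$, it is the whole effect.

We work in the usual FCEL setup [3,8]. Parton 1 from the proton and parton 2 from the nucleus produce partons 3 and 4. Parton 3 is tagged. It has type $c$, mass $m$, energy $E_3$ in the nucleus rest frame, transverse momentum $\boldsymbol K$, and $\xi=p_3^+/p_1^+$. We assume the following.

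1. Rescattering is eikonal, in a layer around $x^+=0$ whose length is negligible compared to the formation time $t_{\rm f}\sim E_3/(KQ_s)$.
2. The color field in the layer is independent of the hard exchange. Its distribution is invariant under global color rotations and azimuthal rotations.
3. One parton is radiated, with any number of rescatterings, and $\Lambda_{\rm QCD}\ll Q_s\ll K$.

The medium will enter only through the dipole amplitudes $S_g$ and $S_q$ of a gluon and a quark. Their Fourier transforms are the distributions of the broadening $\boldsymbol\ell$. We define

$$
H(k)={\rm Prob}(|\boldsymbol\ell|>k),\qquad
\bar\ell=\langle|\boldsymbol\ell|\rangle=\int_0^\infty dk\,H(k)=\int_0^\infty\frac{dr}{r^2}\,[1-S(r)].
\tag{3}
$$

The power counting in Appendix A shows that only one class of graphs gives a term linear in $\lambda$. A soft parton, with all momentum components of order $Q_s$ in the partonic c.m. frame, is emitted by parton 1, crosses the nucleus, and attaches to an outgoing parton. It attaches either in the amplitude (virtual graph) or in the conjugate amplitude (real graph).

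These two graphs can be combined before any expansion, as in the usual cancellation of final-state interactions [10]. Choose a light-cone time after the collision but well before $t_{\rm f}$. The state is then $|\Psi_0\rangle+|\Psi_1\rangle$, where $|\Psi_1\rangle$ contains the soft parton. Its later evolution is $1+\Omega$, with $\Omega^\dagger=-\Omega$. Let $\cal O$ count hard partons with a smooth weight $f_c(p)$. Then

$$
\delta\langle{\cal O}\rangle=2\,{\rm Re}\,\langle\Psi_0|[{\cal O},\Omega]|\Psi_1\rangle
=\int d\sigma_0(p,c)\sum_{c'}\int dI_{c\to c'}(k)\,\big[f_{c'}(p-k)-f_c(p)\big].
\tag{4}
$$

Here $d\sigma_0\,dI$ is the real interference term, written as the Born cross section times an emission probability, and $p-k$ refers to the $+$ and transverse components. The second equality holds because both orderings of the commutator contain the same matrix element $\langle p,c|\Omega|p-k,c';k\rangle$.

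Equation (4) has three consequences. Attachments to the untagged parton cancel exactly. For a soft gluon the bracket is already $O(\lambda)$, so the eikonal $dI$ suffices and all next-to-eikonal corrections to it drop out. For a soft quark $dI$ is $O(\lambda)$ but the bracket is $O(1)$, so soft quarks must be kept.

Consider first a soft gluon, with $x=k^+/p_3^+$. In the vacuum, $x\,dI/dx\,d^2\boldsymbol k=(\alpha_s/\pi^2)|\boldsymbol J|^2$, and the relevant part of the current is

$$
\boldsymbol J=T_3\,\frac{\boldsymbol k-x\boldsymbol K}{(\boldsymbol k-x\boldsymbol K)^2+x^2m^2}-T_1\,\frac{\boldsymbol k}{k^2}.
$$

In the medium, the second term carries the gluon Wilson line $U(\boldsymbol r)$, while the hard partons cross the layer at $\boldsymbol r=0$. The color sum gives $\langle T_3^aT_1^b\rangle\propto\delta^{ab}$, so the Wilson lines combine into ${\rm tr}\,U(\boldsymbol r)U^\dagger(0)$, which averages to $S_g(r)$. In momentum space, $\boldsymbol k/k^2$ is replaced by the average of $(\boldsymbol k-\boldsymbol\ell)/(\boldsymbol k-\boldsymbol\ell)^2$. By Gauss's theorem this equals $[1-H_g(k)]\,\boldsymbol k/k^2$. The induced part is thus

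$$
x\frac{dI}{dx\,d^2\boldsymbol k}=\frac{\alpha_s}{\pi^2}\,F\,H_g(k)\,
\frac{\boldsymbol k\cdot(\boldsymbol k-x\boldsymbol K)}{k^2\,[(\boldsymbol k-x\boldsymbol K)^2+x^2m^2]},
\qquad F=\langle2\,T_1\!\cdot T_3\rangle .
\tag{5}
$$

This is the parton-3 term of the known soft spectrum [3,8]. Its color factor is $F=C_1+C_3-\langle C_t\rangle$, where $C_t$ is the Casimir in the $t$-channel.

Expanding the bracket in (4) requires two moments of (5). They are computed in Appendix B:

$$
\int dI\;\boldsymbol k=0,\qquad
\int dI\;x\equiv\Delta=\frac{2\alpha_s}{\pi}\,F\,\frac{\bar\ell_g}{m_\perp}\,{\sf E}\!\left(\frac{K}{m_\perp}\right).
\tag{6}
$$

Here $m_\perp^2=K^2+m^2$, and $\sf E$ is the complete elliptic integral of the second kind as a function of the modulus, with ${\sf E}(1)=1$. The vanishing of the first moment does not follow from azimuthal symmetry, since $\boldsymbol K$ singles out a direction. It matters because a recoil of order $\alpha_sQ_s$ would be amplified by the steep $p_\perp$ spectrum. Equation (4) becomes $-\int d\sigma_0\,\Delta\,\partial_yf$, and an integration by parts gives

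$$
\delta\sigma=\partial_y(\Delta\,\sigma_0).
\tag{7}
$$

Soft gluons thus produce a drift in rapidity. They change the yield in a rapidity window only through the fluxes at its edges.

Consider now a soft quark or antiquark, with $m=0$. Its emission turns a hard quark into a gluon, or a hard gluon into a quark or antiquark, and preserves the sign of the hard helicity. Soft quarks are familiar at next-to-leading power in threshold resummation [11], but we are not aware of their use in FCEL.

Write transverse vectors as complex numbers. For one helicity of the soft fermion, the emission probability is $(\alpha_s/2\pi^2)(dx/x)\,d^2\boldsymbol k\,|{\cal A}|^2$, normalized to the Born term, with

$$
{\cal A}=\frac{\sqrt x}{k-xK}\,\tau_3{\cal M}-\frac{\sqrt{\xi x}}{k}\,{\cal M}'\tau_1+\dots
$$

The other helicity has conjugate denominators. The matrix $\tau_i$ is the color matrix $t^a$ at the vertex that converts leg $i$. The Born amplitude is $\cal M$, and ${\cal M}'$ is the amplitude with legs 1 and 3 both converted. The same color argument replaces $1/k$ by $[1-H_q(k)]/k$. The induced interference is therefore (5) with $H_g\to H_q$ and $F\to xX_{c'}$, where

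$$
X_{c'}=\sqrt\xi\;\frac{{\rm Re}\sum(\tau_3{\cal M})^*({\cal M}'\tau_1)}{\sum|{\cal M}|^2}
\tag{8}
$$

and the sums run over colors and helicities. By (6), the medium changes the probability of the conversion $c\to c'$ by $(2\alpha_s/\pi)X_{c'}\bar\ell_q/K$. The factors $F$ and $X$ are given for all channels in Appendix C.

We now fold with the fragmentation functions $D_c(z)$ and subtract the proton target. With

$$
\kappa_{g,q}=\frac{2\alpha_s}{\pi}\left(\bar\ell^{\,\rm A}_{g,q}-\bar\ell^{\,\rm p}_{g,q}\right),
$$

we obtain our main result,

$$
\boxed{\;R^h_{\rm pA}-1=\frac{\kappa_g}{p_\perp}\,\frac{\partial_y\big(\langle zF\rangle\,\sigma^h\big)}{\sigma^h}
+\frac{\kappa_q}{p_\perp}\Big\langle z\sum_{c'}X_{c'}\Big(\frac{D_{c'}(z)}{D_c(z)}-1\Big)\Big\rangle\;}
\tag{9}
$$

up to terms of order $\lambda^2$ or $\alpha_s^2\lambda$, times logarithms. The average runs over subprocess, $\xi$ and $z$, with the leading-order cross section at given $(y,p_\perp)$ as weight. As in Ref. [4], leading-twist nPDF effects are set aside. A heavy quark cannot be converted by a soft light quark, so for heavy quarks Eqs. (6) and (7) are the complete result.

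Equation (9) can be tested without using (4). For $q\to q$ scattering, the one-loop cross section is known for any gluon energy fraction [12]. We expand it at large $K$ in Appendix D. For a spectrum $\propto e^{-\nu y}$, the linear term is

$$
\frac{\delta\sigma}{\sigma_0}=-\frac{2\alpha_s}{\pi K}\left(-\frac{\nu}{N_c}\,\bar\ell_g+\frac{N_c}{2}\,\bar\ell_q\right).
\tag{10}
$$

This is exactly the drift and the loss by conversion, with the values $F=-1/N_c$ and $X=N_c/2$ found in Appendix C at $\xi\to1$. In particular, the gluon term is proportional to $\nu$ and not to $1+\nu$.

Let us compare with Ref. [4] in the channel $gg\to gg$ studied there. The spectrum of that work corresponds to $H_g=\ell_{\rm A}^2/(k^2+\ell_{\rm A}^2)$, so that $\kappa_g=\alpha_s(\ell_{\rm A}-\ell_{\rm p})$. Summing $X$ over $n_f$ light flavors of quarks and antiquarks, we have

$$
F=N_c\,\frac{1+\xi^2}{1+\xi^2+\bar\xi^2},\qquad
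X_{\rm tot}=n_f\,\frac{\xi(1+\xi^2)(1+\xi^3)}{8(1-\xi\bar\xi)^3}.
\tag{11}
$$

The mean Casimir of the pair is $\langle C_{\rm R}\rangle=F(\xi)+F(\bar\xi)$. The pointlike factor $\sqrt{\xi\bar\xi}\langle C_{\rm R}\rangle$ in (2) thus agrees with $F$ at $\xi=1/2$, where both equal $5/2$ for $N_c=3$. For $\xi\to1$ it vanishes, whereas $F\to N_c$. A common rescaling of the pair based on the full spectrum of Ref. [8] would give $\xi F(\xi)+\bar\xi F(\bar\xi)$, which also differs from $F(\xi)$.

The largest change occurs at mid-rapidity. Let $G(x)=xg(x)$ and $a(x)=-d\ln G/d\ln x$. The parton cross section is proportional to

$$
d\xi\,\frac{(1-\xi\bar\xi)^3}{\xi\bar\xi}\,G(x_1)G(x_2),\qquad
x_1=\frac{Ke^{y}}{\xi\sqrt{s_{NN}}},\quad x_2=\frac{Ke^{-y}}{\bar\xi\sqrt{s_{NN}}}.
$$

Its logarithmic $y$-derivative is $a(x_2)-a(x_1)$. At $y=0$ it is symmetric under $\xi\leftrightarrow\bar\xi$, so the first term of (9) equals

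$$
\frac{N_c\,\kappa_g}{2p_\perp}\left\langle z\,\frac{(\xi-\bar\xi)\,[a(x_2)-a(x_1)]}{1+\xi^2+\bar\xi^2}\right\rangle .
\tag{12}
$$

Since $x_2>x_1$ when $\xi>\bar\xi$, this is non-negative whenever $a(x)$ is non-decreasing, as it is for any $G\propto x^{-a_0}(1-x)^n$ with $n>0$. In the second term of (9), $X_{\rm tot}$ may be replaced by its symmetric part,

$$
\bar X=n_f\,\frac{(4-\xi\bar\xi)(1-2\xi\bar\xi)}{16(1-\xi\bar\xi)^2},\qquad \frac{5n_f}{24}\le\bar X\le\frac{n_f}{4}.
$$

Let $\bar D_q$ be the average of the light quark and antiquark fragmentation functions. For such gluon densities, the linear term at $y=0$ obeys

$$
R^h_{\rm pA}-1\;\ge\;\frac{\kappa_q}{p_\perp}\Big\langle z\bar X\Big(\frac{\bar D_q}{D_g}-1\Big)\Big\rangle\;\ge\;-\frac{n_f}{4}\,\frac{\kappa_q\langle z\rangle}{p_\perp}.
\tag{13}
$$

There is no suppression if $\bar D_q\ge D_g$ in the relevant range of $z$. Take $n_f=3$ and $\kappa_q=2\kappa_g/3$, as given by Casimir scaling of the squared broadening. Then, for any fragmentation functions, the suppression is at most one fifth of that in (2) at $\xi=1/2$. For example, the default parameters of Ref. [4] give $\kappa_g\simeq0.32$ GeV for lead at $x_2=3\times10^{-3}$. At $p_\perp=5$ GeV and $z=0.7$, Eq. (2) gives $-11\%$, while the worst case allowed by (13) is about $-2\%$. The mid-rapidity suppression in the data therefore cannot be attributed to the leading FCEL term of this channel.

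At forward rapidity the slope $\nu$ is large, and the drift does suppress the yield. When $\nu\lambda\sim1$, the bracket in (4) must be kept unexpanded in $k^+$. The azimuthal integral of (5) at $m=0$ then gives, up to terms of order $\lambda$,

$$
\delta\sigma(y)=\frac{\alpha_s}{\pi}\int_0^\infty\frac{dx}{x}\,\big[\Sigma(y+x)-\Sigma(y)\big]\int_{x^2K^2}^\infty\frac{dk^2}{k^2}\,\big(H_g^{\rm A}-H_g^{\rm p}\big),
\tag{14}
$$

where $\Sigma=\int d\xi\,F\,d\sigma_0/d\xi$. This reduces to (7) for $\nu\lambda\ll1$ and needs no separate rule when $F<0$. Near the kinematic boundary, $x_1\le1$ forces $\xi\to1$. The color factor for gluons is then $N_c=3$, rather than $\langle C_{\rm R}\rangle=5$.

In summary, the leading nuclear correction from fully coherent radiation is fixed by two medium parameters, $\bar\ell_g$ and $\bar\ell_q$, and by Born-level factors. Equation (9) can be added channel by channel to the cross sections used in nPDF fits, or to cold-matter baselines for light-ion collisions [13]. We have not performed these convolutions. The result is of first order in $\alpha_s$: we do not resum $\alpha_s\ln(1/\lambda)$ or the double logarithms arising for $\nu\lambda\gg1$. Terms of order $\lambda^2$, which include ordinary broadening, should matter for $p_\perp$ of about 2 GeV.

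## Appendix A: Origin of the linear term

We expand the one-loop cross section, integrated with a smooth weight $f$, by the method of regions [14]. Scaleless integrals vanish. The momentum $k$ of the radiated parton can be hard, collinear to an external parton, or soft.

*Hard, or collinear to a final parton.* The partons crossing the layer are within a distance of order $1/K$ of each other. The medium enters through a Taylor expansion in the transferred momenta $\boldsymbol\ell/K$. The first order vanishes by azimuthal invariance.

*Collinear to a beam.* Here $k_\perp\sim Q_s$. On the proton side, the leading term is independent of the medium, because the Wilson lines of the unobserved parton cancel. On the nuclear side, it belongs to the nPDF. Terms of relative order $\lambda$ contain one extra soft transverse vector contracted with a hard vector. They are odd under reversal of all soft transverse momenta and integrate to zero.

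*Soft.* Each end of the soft line attaches to the incoming parton (I), to the hard vertex or the target parton (H), or to a final parton (F). The integral over $k$ acquires the scale $Q_s$ only if the line crosses the layer at $\boldsymbol r\ne0$, which requires an I end. There are three cases.

- In II graphs, either the line does not cross, or it crosses in both amplitude and conjugate. In the latter case, integration over its unobserved final momentum gives $U^\dagger(\boldsymbol r)U(\boldsymbol r)=1$.
- In IH graphs, the H end is local on the scale $1/Q_s$ and sets $\boldsymbol r=0$, at each order in $\lambda$.
- The IF graphs are those of Eq. (4).

In the IF graphs, the sum (4) is already $O(\lambda)$. Transverse kicks to the hard partons, their separation between amplitude and conjugate, and the recoil in $\cal M$ are further $O(\lambda)$ corrections to it. A virtual line crossing the layer is on shell, so it has no separate Glauber region.

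## Appendix B: Moments of the spectrum

Set $x=(k/m_\perp)e^\eta$ and $\beta=K/m_\perp$, and let $\phi$ be the angle between $\boldsymbol k$ and $\boldsymbol K$. Then

$$
\frac{\boldsymbol k\cdot(\boldsymbol k-x\boldsymbol K)}{(\boldsymbol k-x\boldsymbol K)^2+x^2m^2}
=\frac12-\frac{\sinh\eta}{2(\cosh\eta-\beta\cos\phi)}.
\tag{B1}
$$

The moment of $\boldsymbol k$ normal to $\boldsymbol K$ vanishes by reflection. The moment along $\boldsymbol K$ is the integral of (B1) with weight $\cos\phi\,d\phi\,d\eta$. The first term integrates to zero over $\phi$. After the $\phi$ integral, the second is odd in $\eta$ and falls as $e^{-|\eta|}$. Hence $\int dI\,\boldsymbol k=0$.

The moment of $x$ has weight $(k/m_\perp)e^\eta d\eta$. Averaging over $\phi$ and combining $\eta$ with $-\eta$ leaves

$$
\int_0^\infty d\eta\left[\cosh\eta-\frac{\sinh^2\eta}{\sqrt{\cosh^2\eta-\beta^2}}\right]
=\int_0^{\pi/2}\frac{d\theta}{\sin^2\theta}\left(1-\frac{\cos^2\theta}{d}\right),
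$$

where $\sin\theta=1/\cosh\eta$ and $d=\sqrt{1-\beta^2\sin^2\theta}$. The last integrand equals $d+\partial_\theta[(d-1)\cot\theta]$, so the integral is ${\sf E}(\beta)$. The remaining integral is $\int dk\,H=\bar\ell$, which gives (6). For $m=0$, the $\phi$ average of (B1) is $\Theta(k-xK)$, which gives (14).

## Appendix C: Color and conversion factors

We write $N=N_c$ and list processes as $12\to34$. Then $\xi=-u/s$ and $\bar\xi=-t/s$. Charge-conjugate processes have the same factors. Let $w=\sum|{\cal M}|^2/[g^4(N^2-1)]$, summed over all colors and helicities, and define

$$
d_s=N^2(\xi^2+\bar\xi^2)-1,\qquad d_t=N^2(1+\xi^2)-\bar\xi^2,\qquad d_u=N^2(1+\bar\xi^2)-\xi^2,
$$

$$
a_s=\xi^2+\bar\xi^2,\qquad a_t=(1+\xi^2)/\bar\xi^2,\qquad a_u=(1+\bar\xi^2)/\xi^2 .
$$

| Process | $w$ | $F$ |
|---|---|---|
| $gg\to gg$ | $16N^2(1-\xi\bar\xi)^3/(\xi\bar\xi)^2$ | $N(1+\xi^2)/(1+a_s)$ |
| $qg\to qg$ | $2a_td_t/(N\xi)$ | $(\bar\xi^2-2N^2\xi)/(Nd_t)$ |
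| $gq\to gq$ | $2a_td_t/(N\xi)$ | $N^3(1+\xi^2)/d_t$ |
| $qg\to gq$, $gq\to qg$ | $2a_ud_u/(N\bar\xi)$ | $N(N^2-\xi^2)/d_u$ |
| $gg\to q\bar q$, $q\bar q\to gg$ | $2a_sd_s/(N\xi\bar\xi)$ | $N(N^2\xi^2-1)/d_s$ |
| $qq'\to qq'$, $q\bar q'\to q\bar q'$ | $2a_t$ | $-1/N$ |
| $qq'\to q'q$ | $2a_u$ | $N-2/N$ |
| $q\bar q'\to\bar q'q$ | $2a_u$ | $2/N$ |
| $q\bar q\to q'\bar q'$ | $2a_s$ | $N-2/N$ |
| $q\bar q\to\bar q'q'$ | $2a_s$ | $2/N$ |
| $qq\to qq$ | $2[a_t+a_u-2/(N\xi\bar\xi)]$ | $-1/N+4C_Fa_u/w$ |
| $q\bar q\to q\bar q$ | $2[a_t+a_s+2\xi^2/(N\bar\xi)]$ | $-1/N+4C_Fa_s/w$ |
| $q\bar q\to\bar qq$ | $2[a_u+a_s+2\bar\xi^2/(N\xi)]$ | $N+1/N-4C_F(a_u+a_s)/w$ |

The $F$'s are standard color-correlated Born terms [15], obtained as follows.

- For four gluons, the three cyclic orderings have weights $s^2,t^2,u^2$, and $F/N$ is the probability that 1 and 3 are adjacent.
- For two quarks and two gluons $a,b$, one has ${\cal M}\propto s_{qb}\,t^at^b+s_{qa}\,t^bt^a$. With $\mathcal D=N^2(s_{qa}^2+s_{qb}^2)-s_{ab}^2$, this gives $F_{ab}=N^3(s_{qa}^2+s_{qb}^2)/\mathcal D$ and $F_{qa}=N(N^2s_{qb}^2-s_{ab}^2)/\mathcal D$. Color conservation fixes $F_{q\bar q}$.
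- For four quarks, each one-gluon exchange is an eigenvector, with $F=-1/N$, for the two partons on the same quark line. This also fixes the interference terms.

For heavy-quark pair production the same $F(\xi)$ applies.

Conversion links pairs of processes. Exchanging the two members of a pair replaces $\tau$ by $\tau^\dagger$ and conjugates the sum in (8). Hence $j=wX$ is the same for both members, and each has $X=j/w$ with its own $w$. For each species of soft fermion:

| Pair of processes | $j$ |
|---|---|
| $gg\to gg$ and $qg\to qg$ | $N^2a_t(1+\xi^3)/\xi$ |
| $gg\to q\bar q$ and $\bar qg\to g\bar q$ | $j_0=-\bar\xi\,[N^2\bar\xi^2+(N^2-1)\xi]/(N^2\xi)$ |
| $gq\to qg$ and $\bar qq\to gg$ | $j_0$ |
| $gq\to gq$ and $q'q\to q'q$ | $j_+=a_t(N^2-2\bar\xi)/N$ |
| $gq\to gq$ and $\bar q'q\to\bar q'q$ | $j_-=a_t(N^2\xi+2\bar\xi)/N$ |
| $gq\to gq$ and $qq\to qq$ | $j_++(\bar\xi-N^2\xi)/(N^2\xi\bar\xi)$ |
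| $gq\to gq$ and $\bar qq\to\bar qq$ | $j_-+\xi^2(N^2+\bar\xi)/(N^2\bar\xi)$ |

If legs 1 and 3 are different quark species, they cannot emit the same soft fermion, and $X=0$.

The first three rows follow from the five-point amplitude [16] with a soft quark $k^+$, an antiquark $r^-$ and three gluons, of which only $I$ has negative helicity:

$$
\sum_{\rm perms}T^aT^bT^c\,\frac{\langle rI\rangle^3\langle kI\rangle}{\langle ka\rangle\langle ab\rangle\langle bc\rangle\langle cr\rangle\langle rk\rangle}.
$$

The opposite soft helicity follows by parity. Define $e_i=\langle iI\rangle/\langle ik\rangle$. The Schouten identity gives $\langle kI\rangle/(\langle ka\rangle\langle rk\rangle)=(e_r-e_a)/\langle ra\rangle$. The remaining denominator $1/(\langle ra\rangle\langle ab\rangle\langle bc\rangle\langle cr\rangle)$ equals $s_{rb}$ times a permutation-symmetric factor. The soft limit is thus proportional to $\langle rI\rangle^3\sum_ie_i\,{\cal C}_i$, with

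$$
{\cal C}_a=-(s_{rb}T^aT^bT^c+s_{rc}T^aT^cT^b),\qquad {\cal C}_r=-\sum_a{\cal C}_a .
$$

Up to a common factor, the color sums are

$$
{\cal C}_a^2=(N^2-1)[N^2(s_{rb}^2+s_{rc}^2)-s_{ra}^2],\qquad
{\cal C}_a\!\cdot{\cal C}_b=N^2s_{rc}^2-(N^2-1)s_{ra}s_{rb},
$$

$$
{\cal C}_a\!\cdot{\cal C}_r=-N^4(s_{rb}^2+s_{rc}^2),\qquad {\cal C}_r^2=2N^4(s^2+t^2+u^2).
$$

Light-cone spinors give $|e_3|^2=x|s_{3I}|/|k-xK|^2$. They also give $e_1e_3^*=\xi xs/[k(k-xK)^*]$ for $I=2,4$, and zero otherwise. We normalize the $|e_3|^2$ term to the splitting probability, whose color factor is $c_3=1/2$ for a parent gluon and $C_F$ for a parent quark. Then

$$
X=-c_3\,\xi s\;\frac{{\cal C}_1\!\cdot{\cal C}_3}{{\cal C}_3^2}\;
\frac{\sum_{I=2,4}|s_{rI}|^3}{\sum_I|s_{rI}|^3|s_{3I}|}.
\tag{C1}
$$

The choices $r=3$ and $r=1$ give the two members of the first row separately, and they yield the same $j$. The choices $r=4$ and $r=2$ give the second and third rows.

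For the last four rows we use (8) directly. For equal and opposite incoming helicities respectively,

$$
{\cal M}_{gq}=\frac{2s}{t}\,\{\xi^{-1/2},\xi^{1/2}\}\,(t^at^c-\xi\,t^ct^a),\qquad
{\cal M}_{q'q}=\frac{2s}{t}\,\{1,\xi\}\;t^e_{ki}t^e_{lj},
$$

where $a,c$ are the incoming and outgoing gluon colors, and $ij\to kl$ are the quark colors. The signs are fixed by the common eikonal limit. For $\bar q'$, replace $t^e_{ki}$ by $-t^e_{ik}$. Identical flavors add $(2s/u)\,t^e_{li}t^e_{kj}$ for $qq$ at equal helicities, and $-2\xi\,t^e_{ij}t^e_{lk}$ for $\bar qq$ at opposite helicities. The table follows from $t^at^bt^a=-t^b/2N$ and the traces below, given in units of $(N^2-1)/8$:

$$
{\rm tr}(t^at^ct^e)\,{\rm tr}(t^ct^at^e)=\frac{N^2-2}{N},\quad
[{\rm tr}(t^at^ct^e)]^2=-\frac2N,\quad
{\rm tr}(t^at^ct^et^at^ct^e)=\frac{N^2+1}{N^2}.
$$

## Appendix D: Check against the one-loop quark cross section

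We start from the real and virtual terms of Ref. [12], Eqs. (11) and (18), with Gaussian correlators [7]. In this appendix $x$ is the gluon's fraction of the incoming momentum, and $\bar x=1-x$. A spectrum $\propto e^{-\nu y}$ weights the real term by $\bar x^{\nu}$.

The terms containing only a dipole amplitude give nuclear corrections of order $\lambda^2$, up to logarithms [7]. The rest is

$$
\delta\sigma=\frac{\alpha_s}{\pi^2}\,{\rm Re}\int_0^1\!dx\,\frac{1+\bar x^2}{x}\int\frac{d^2\boldsymbol r\,d^2\boldsymbol v}{(2\pi)^2}\,W
\left[\frac{e^{-i\boldsymbol K\cdot(\boldsymbol r+x\boldsymbol v)}}{v^2}
-\bar x^{\nu-1}e^{-i\boldsymbol K\cdot(\boldsymbol r+x\boldsymbol v)/\bar x}\,
\frac{\boldsymbol v\cdot(\boldsymbol v+\boldsymbol r)}{v^2(\boldsymbol v+\boldsymbol r)^2}\right],
\tag{D1}
$$

$$
W=C_F\exp\Big\{-\frac N2\big[\Gamma(\boldsymbol v)+\Gamma(\boldsymbol v+\boldsymbol r)\big]+\frac{\Gamma(\boldsymbol r)}{2N}\Big\}.
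$$

Here $\boldsymbol v$ is the gluon–quark separation, and $\boldsymbol r$ is the separation between the quarks in the amplitude and its conjugate. The dipoles are $S_q=e^{-C_F\Gamma}$ and $S_g=e^{-N\Gamma}$. At large $K$, the Born term $\sigma_0(K)$ is the Fourier transform of $\gamma=-C_F\Gamma$.

The region where all distances are of order $1/K$ contains the usual collinear and rapidity divergences and expands in powers of $Q_s^2$. There are two other regions in which the phase does not oscillate rapidly.

*Soft gluon:* $r\sim1/K$, $\boldsymbol b=\boldsymbol v+\boldsymbol r/2\sim1/Q_s$, and $x\sim\lambda$. The part of $W$ that is non-analytic in $r$ is $(F/2)\gamma(r)S_g(b)$, with $F=-1/N$, up to relative order $\lambda^2$. We subtract the vacuum through $S_g\to S_g-1$.

In the virtual term, $1/v^2\simeq1/b^2+\boldsymbol b\cdot\boldsymbol r/b^4$, and the phase is $\boldsymbol K\cdot[(1-x/2)\boldsymbol r+x\boldsymbol b]$. In the real term, we change variable $x/\bar x\to x$. The kernel is then $1/b^2$, the phase is $\boldsymbol K\cdot[(1+x/2)\boldsymbol r+x\boldsymbol b]$, and the measure is $2(1-x)(1-\nu x)\,dx/x$. The eikonal terms cancel, leaving

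$$
\delta\sigma=\frac{2\alpha_sF}{\pi}\int_0^\infty\! db\,[S_g(b)-1]\int_0^\infty\!dx
\left[\frac{J_0(xKb)}{b}\,(\nu\sigma_0-K\sigma_0')+\frac{J_1(xKb)}{x\,b^2}\,\sigma_0'\right].
$$

Since $\int_0^\infty J_0(t)\,dt=\int_0^\infty J_1(t)\,dt/t=1$, the terms in $\sigma_0'=d\sigma_0/dK$ cancel. This confirms the absence of transverse recoil. By (3), what remains is $-(2\alpha_s/\pi)\,\nu F\,\bar\ell_g\,\sigma_0/K$.

*Soft quark:* $|\boldsymbol v+\boldsymbol r|\sim1/K$, $v\sim1/Q_s$, and $\bar x\sim\lambda$. Only the virtual term contributes. Here $W\to(N/2)\,\gamma(\boldsymbol v+\boldsymbol r)\,S_q(v)$, and the phase is $\boldsymbol K\cdot[(\boldsymbol v+\boldsymbol r)-\bar x\boldsymbol v]$. Thus

$$
\delta\sigma=\frac{\alpha_sN}{\pi}\,\sigma_0\int_0^\infty\frac{dv}{v}\,[S_q(v)-1]\int_0^\infty d\bar x\,J_0(\bar xKv)
=-\frac{\alpha_sN}{\pi}\,\frac{\bar\ell_q}{K}\,\sigma_0 .
$$

The sum of the two regions is Eq. (10).
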